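\documentclass[pra,letterpaper,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\title{Optimal Rate of Frictionless Cooling for a Band of Trap Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frictionless cooling is analyzed when a single control must serve a whole range of harmonic frequencies, as in an optical dipole trap of imperfectly known intensity. We prove that the least achievable worst-case excitation decays exponentially with the duration of the protocol, and we find the exponent in closed form for any ratio of final to initial frequency. No protocol exceeds it, even with unlimited power, antitrapping or impulsive kicks. It is approached by continuous and always confining protocols, which can also be made exactly frictionless in the radial and axial directions at once. The exponent is larger than that of the Chebyshev design by a factor that tends to $\pi/2$ for wide bands and diverges for narrow ones.
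\end{abstract}

\maketitle

\section{Introduction}

Opening a trap is among the simplest ways to lower the temperature of an atomic sample. If this is done slowly, the level populations are preserved while all energies shrink, but the time required exposes the atoms to losses and noise. Frictionless cooling reaches the same final state in a finite time by shaping the trap frequency \cite{Salamon,Chen}, and it has become a standard example of a shortcut to adiabaticity \cite{RMP}. For one harmonic mode of known frequency, the duration is limited only by the available stiffness or energy \cite{Salamon,Stefanatos,ChenMuga}. With unrestricted controls it can be arbitrarily short.

Real traps have several modes, and their frequencies are never known exactly. Choi, Onofrio and Sundaram \cite{Choi} recast frictionless cooling in terms of the Ehrenfest equations for the second moments and applied them to a Gaussian-beam trap, previously studied in Ref.~\cite{Torrontegui}. There the laser intensity sets both the radial and the axial frequency. They imposed an Ermakov trajectory on one direction, found sizable squeezing in the other, and concluded that only one of the two can be cooled optimally in a given run.

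Later work has shown that a common control can be tuned to a few known frequencies, for the expansion of ion chains \cite{Palmero} and, exactly, for the recapture of atoms in tweezers \cite{Sagi}. The sensitivity to frequency errors has been evaluated \cite{Choi2} and reduced perturbatively \cite{Kiely}. For a whole band of frequencies, Fourier methods apply when the excitation amplitude is linear in the control, either exactly \cite{Transport} or approximately \cite{Martinis}. A large change of stiffness is instead a nonlinear problem, equivalent to one-dimensional wave reflection (see Ref.~\cite{Lombardo} for a recent account). The reference solutions for broadband reflection are the Chebyshev transformer \cite{Collin,Riblet} and its continuous limit \cite{Klopfenstein}, and such designs have been carried over to the time domain \cite{Castaldi,Galiffi}. They optimize the number of steps or the accumulated phase, however, and not the elapsed time. To our knowledge, the best exponential rate at which the excitation on a band can fall with the elapsed time has not been determined.

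Here we determine it. Suppose that every mode whose frequency goes from $k\omega_0$ to $k\omega_f$, with $k$ in a set $K$, may be left with at most $\bar n$ quanta. We show that the shortest duration is, asymptotically as $\bar n\to0$,
\begin{equation}
t_{\min}\sim\frac{\ln(1/\bar n)}{2\pi}
\left(\frac1{\omega_0}+\frac1{\omega_f}\right)\int_K\frac{dk}{k^2}\;.
\label{tmin}
\end{equation}
This resembles the limits of Bode, Fano and Rozanov \cite{Bode,Fano,Rozanov}, whose use of the logarithm of a reflection coefficient we borrow. Their sum rules rest on total reflection at some frequency, which does not occur here. The two terms in Eq.~(\ref{tmin}) arise instead from the two ends of the protocol.

Section II formulates the problem and states the result precisely. Section III establishes the analytic properties used in Section IV to prove that no protocol is faster. Section V constructs protocols that approach the limit. Section VI treats the optical dipole trap and the comparison with Chebyshev ramps, and Section VII lists what remains open.

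\section{Ehrenfest dynamics for a family of oscillators}

Consider the Hamiltonians $\hat H=\hat p^2/2m+\frac12mk^2u(t)\hat x^2$, labeled by a dimensionless number $k>0$. The control $u(t)=\omega^2(t)$ equals $\omega_0^2$ for $t<0$ and $\omega_f^2$ for $t>t_f$, where $\omega_0$ and $\omega_f$ are positive and distinct. In between, a {\sl protocol} may be any real integrable function plus finitely many delta kicks. Neither its sign nor its size is restricted.

The width $\rho$ of a Gaussian packet and its conjugate variable $\Pi$ obey \cite{Choi}
\begin{equation}
\dot\rho=\frac{\Pi}{m}\;,\qquad
\dot\Pi=\frac{\hbar^2}{4m\rho^3}-mk^2u(t)\rho\;.
\end{equation}
Starting from the ground state, the solution is $\rho=(\hbar/2mk)^{1/2}|\xi|$, where
\begin{equation}
\ddot\xi+k^2u(t)\xi=0\;,\qquad
\xi=\omega_0^{-1/2}e^{-ik\omega_0t}\quad(t\le0)\;.
\label{mode}
\end{equation}
We define the Bogoliubov coefficients and their ratio by
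\begin{equation}
\alpha-\beta=\sqrt{\omega_f}\,\xi(t_f)\;,\quad
\alpha+\beta=\frac{i\dot\xi(t_f)}{k\sqrt{\omega_f}}\;,\quad
r=\frac{\beta}{\alpha}\;.
\label{bog}
\end{equation}
Both $\alpha$ and $\beta$ are entire functions of $k$, and $r(-k^*)=r(k)^*$. For real $k$, conservation of the Wronskian gives $|\alpha|^2-|\beta|^2=1$.

The final energy is $\hbar k\omega_f(n+\frac12)$, with
\begin{equation}
n(k)=|\beta|^2=
\frac{\Pi^2+\left(mk\omega_f\rho-\hbar/2\rho\right)^2}{2m\hbar k\omega_f}
\bigg|_{t=t_f}\;.
\end{equation}
Thus $n$ vanishes precisely when the packet ends in a minimum uncertainty state of the correct width. A stationary initial state with mean occupation $n_i$ ends with $n_i+(2n_i+1)n$ \cite{Husimi}, so the same quantity governs thermal clouds.

Two elementary properties will be used. First, waiting for a time $d$ in the final trap multiplies $r$ by $e^{2ik\omega_fd}$ and leaves $n$ unchanged. Second, the reversed protocol $u(t_f-t)$ has the same $n(k)$. Indeed $2+4n$ is the sum of the squared entries of the matrix that takes $(\sqrt\omega\,\xi,\dot\xi/k\sqrt\omega)$ from the initial to the final trap, and reversal only exchanges its diagonal entries.

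Let $K\subset(0,\infty)$ be a finite union of closed intervals of positive length, bounded away from zero. The last interval may be unbounded. We set
\begin{equation}
\mu_K=\int_K\frac{dk}{k^2}\;,\qquad
{\cal N}(t_f)=\inf_u\,\sup_{k\in K}n(k)\;,
\end{equation}
where the infimum runs over all protocols of duration $t_f$. Our main result is
\begin{equation}
\lim_{t_f\to\infty}\frac{-\ln{\cal N}(t_f)}{t_f}=\gamma_K\equiv
\frac{2\pi}{\mu_K}\,\frac{\omega_0\omega_f}{\omega_0+\omega_f}\;.
\label{main}
\end{equation}
Since ${\cal N}$ is nonincreasing, this is equivalent to Eq.~(\ref{tmin}). We also show that every exponent below $\gamma_K$ is reached by continuous functions $\omega(t)$ that stay between two positive constants independent of $t_f$. They can be chosen so that $n=0$ exactly at any finite list of values of $k$.

\section{Analytic properties of the residual squeezing}

Let $k$ lie in the open first quadrant, so that $\lambda=k^2$ covers the upper half-plane and $\xi$ decays as $t\to-\infty$. Define
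\begin{equation}
M(\lambda)=\lambda\,\frac{\xi(t_f)}{\dot\xi(t_f)}
=\frac{ik}{\omega_f}\,\frac{1-r(k)}{1+r(k)}\;.
\label{weyl}
\end{equation}
Integrating Eq.~(\ref{mode}) by parts gives
\begin{equation}
\lambda\,\xi\dot\xi^*\big|_{t_f}
=\lambda\int_{-\infty}^{t_f}|\dot\xi|^2dt
-|\lambda|^2\int_{-\infty}^{t_f}u|\xi|^2dt\;.
\end{equation}
The last term is real, so ${\rm Im}\,M>0$ whatever the sign of $u$. We call a holomorphic map of the upper half-plane into itself a Herglotz function, and include under this name the real constants and $\infty$. With this convention Herglotz functions form a compact family under locally uniform convergence on the Riemann sphere.

As in the theory of indefinite strings \cite{Eckhardt}, Eq.~(\ref{mode}) can be written as a canonical system. Measure time backward from the end of the protocol, and put
\begin{equation}
y(x)=\xi(t_f-x)\;,\qquad s(x)=\int_{t_f-x}^{t_f}u\,dt\;.
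\end{equation}
The vector $Y=(y,\,-y'/\lambda-sy)^T$ satisfies, for $x\ge0$,
\begin{equation}
Y'=\lambda\begin{pmatrix}0&-1\\1&0\end{pmatrix}{\sf H}\,Y\;,\qquad
{\sf H}=\begin{pmatrix}s^2&s\\s&1\end{pmatrix}.
\label{canon}
\end{equation}
It has $\int_0^\infty Y^\dagger{\sf H}Ydx<\infty$ and $Y_1(0)/Y_2(0)=M$. By definition, $M$ is then the Weyl function of ${\sf H}$.

We rely on the following theorem of de Branges \cite{deBranges,Remling,Eichinger}. Consider all measurable, real, positive semidefinite ${\sf H}$ on the half-line, written in a variable $\sigma$ for which ${\rm tr}\,{\sf H}=1$. {\sl Every Herglotz function is the Weyl function of exactly one such ${\sf H}$, up to null sets. Moreover, $M_j\to M$ locally uniformly if and only if $\int_0^\sigma{\sf H}_j\to\int_0^\sigma{\sf H}$ locally uniformly in $\sigma$.} For Eq.~(\ref{canon}) the change of variable is $d\sigma=(1+s^2)dx$. In particular, $r$ and $\omega_f$ determine $u(t_f-x)$.

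We next need a function with prescribed attenuation on the real axis. Let $\chi(k)$ be smooth, real and even, with $\chi(0)=0$ and $\chi=\chi_\infty$ for large $|k|$. Then $\chi_\infty-\chi(k)=\int_0^\infty g(x)\cos(2kx)\,dx$ for a real, rapidly decreasing $g$. The function
\begin{equation}
h(k)=\int_0^\infty g(x)\left(1-e^{2ikx}\right)dx
\label{h}
\end{equation}
is analytic for ${\rm Im}\,k>0$, is real on the imaginary axis, and tends to $\chi_\infty$ at infinity. On the real axis ${\rm Re}\,h=\chi$. Near the origin $h=-2ikD_\chi+O(k^2)$, where
\begin{equation}
D_\chi=\int_0^\infty xg(x)\,dx=\frac1\pi\int_0^\infty\frac{\chi(k)}{k^2}\,dk\;.
\label{delay}
\end{equation}
The last equality follows from $\int_0^\infty(1-\cos2kx)k^{-2}dk=\pi x$. It is Bode's relation between the attenuation and the delay of the minimum-phase filter $e^{-h}$ \cite{Bode}.

The key property is that such a filter can be divided out of $r$. {\sl Let $\chi$ have compact support, let $\ell>0$, and suppose that $|r|<e^{-\ell\chi}$ on the real axis. Then}
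\begin{equation}
G=ik\,\frac{1-F(k)}{1+F(k)}\;,\qquad F=e^{\ell h}r\;,
\label{division}
\end{equation}
{\sl is a Herglotz function of $\lambda$.} The maximum principle does not suffice to show this, because antitrapping can give $r$ poles in the upper half-plane.

We first reduce the claim to protocols made of kicks. Divide $(0,t_f)$ into small cells, and replace $u$ in each cell by one kick of equal area. As the cells shrink, $s(x)$ converges boundedly almost everywhere. By Eq.~(\ref{canon}), $\alpha$ and $\beta$ then converge locally uniformly. The hypothesis is eventually satisfied on the compact support of $\chi$, and elsewhere it reads $|r|<1$, which always holds. Limits of Herglotz functions are Herglotz functions. It is therefore enough to treat kicks, for which $r$ is rational, and to take $F=\eta\,e^{\ell h}r$ with $0<\eta<1$.

By Eq.~(\ref{weyl}), a pole of $r$ requires $\omega_fM=-ik$. This is impossible in the first quadrant, where $-ik$ has negative imaginary part. By symmetry, all poles in the upper half-plane lie at points $i\kappa_j$ of the imaginary axis. On that axis
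\begin{equation}
r(i\kappa)=\frac{\kappa+\omega_fM(-\kappa^2)}{\kappa-\omega_fM(-\kappa^2)}\;.
\end{equation}
A Herglotz function is nondecreasing on any interval where it is real and regular, so the denominator has slope at least one. Each pole is therefore simple, with positive residue in the variable $\kappa$. The same is true of $F$.

Take a real $c$ different from $0$ and from every $\pm\kappa_j$. In the first quadrant, $G=c$ is equivalent to $\Phi=1$, where
\begin{equation}
\Phi(k)=F(k)\,\frac{k-ic}{k+ic}\;.
\end{equation}
We have $|\Phi|<1$ on the real axis and on large semicircles. By the argument principle, $\Phi-1$ has as many zeros as poles in the upper half-plane.

These zeros can all be located. The function $\Phi(i\kappa)$ is real, with negative residues at the poles $\kappa_j<|c|$ and positive residues at the poles $\kappa_j>|c|$. For $c<0$ there may be one more simple pole, at $|c|$. In every case all negative residues precede all positive ones. Also $\Phi(i\kappa)<1$ at $\kappa=0$ and for large $\kappa$. Hence $\Phi$ crosses the value one in the interval immediately to the left of each pole with negative residue, and in the interval immediately to the right of each pole with positive residue. These intervals are distinct, so they account for all the zeros, and none lies in the first quadrant.

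The image of the quadrant under $G$ is open and connected, and we have shown that it contains at most finitely many real points. It therefore contains none, and lies in one half-plane. For real $k>0$ we have ${\rm Im}\,G=k(1-|F|^2)/|1+F|^2>0$, so this is the upper half-plane. This proves the claim.

\section{Lower bound on the cooling time}

We now show that an accurate protocol must resemble the initial trap near its beginning and the final trap near its end. Fix $\tau>0$, and suppose that protocols $u_j$ of durations $\tau\ell_j\to\infty$ satisfy
\begin{equation}
|\beta_j(k)|\le e^{-\ell_j}\qquad(k\in K)\;.
\label{hyp}
\end{equation}
The rescaled protocols $v_j(t)=u_j(\ell_jt)$ have the fixed duration $\tau$. Their ratios of Bogoliubov coefficients are $R_j(k)=r_j(k/\ell_j)$.

Choose $\chi$ with $0\le\chi\le1$, not identically zero, and with compact support in $K\cup(-K)$. Since $|r_j|<e^{-\ell_j}$ on $K$, the property (\ref{division}) applies, and
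\begin{equation}
R_j(k)=e^{-\ell_jh(k/\ell_j)}F_j(k)\;,
\end{equation}
where $(ik/\omega_f)(1-F_j)/(1+F_j)$ is a Herglotz function of $\lambda$. Along a subsequence these functions converge to a Herglotz function $\hat M$, with corresponding limit $F$ of $F_j$. By Eq.~(\ref{delay}),
\begin{equation}
R_j(k)\to e^{2ikD_\chi}F(k)
\label{limitR}
\end{equation}
locally uniformly in the first quadrant.

The factor $e^{2ikD_\chi}$ is that of a wait of length $d=D_\chi/\omega_f$ in the final trap. This lets us identify the limiting system ${\sf H}_\infty$. On $0\le x\le d$, take Eq.~(\ref{canon}) with $s=\omega_f^2x$. Beyond $d$, append the system whose Weyl function is
\begin{equation}
\frac{\hat M}{1-\omega_f^2d\,\hat M}\;.
\end{equation}
This is a Herglotz function, so the system exists by de Branges' theorem. The square-integrable solution for ${\sf H}_\infty$ has $-\lambda y/y'=\hat M$ at $x=d$, and obeys $y''=-\lambda\omega_f^2y$ for $x<d$. Its Weyl function is thus Eq.~(\ref{weyl}) with $r$ replaced by the right side of Eq.~(\ref{limitR}).

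By the same theorem, the integrals $\int_0^\sigma{\sf H}_j$ belonging to $v_j$ converge locally uniformly to those of ${\sf H}_\infty$. Their lower diagonal entry is $x_j(\sigma)$, and their off-diagonal entry is $\int_0^{x_j(\sigma)}s_j\,dx$. As long as $x_\infty(\sigma)\le d$, the respective limits are $x_\infty(\sigma)$ and $\omega_f^2x_\infty(\sigma)^2/2$. Eliminating $\sigma$, we obtain
\begin{equation}
\int_0^xs_j(x')\,dx'\to\tfrac12\omega_f^2x^2
\end{equation}
uniformly on compact subsets of $[0,d)$. This limit is the same for every subsequence. Differentiating twice, and repeating the argument for the reversed protocols, gives
\begin{eqnarray}
v_j\to\omega_f^2&\quad&\mbox{on }(\tau-D_\chi/\omega_f,\ \tau)\;,\label{endf}\\
v_j\to\omega_0^2&\quad&\mbox{on }(0,\ D_\chi/\omega_0)\;,\label{end0}
\end{eqnarray}
in the sense of distributions.

Because $\omega_0\ne\omega_f$, the two intervals cannot overlap. Hence $\tau\ge D_\chi(1/\omega_0+1/\omega_f)$. Letting $\chi$ approach the indicator function of $K\cup(-K)$, we find
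\begin{equation}
\tau\ge\frac{\mu_K}{\pi}\left(\frac1{\omega_0}+\frac1{\omega_f}\right)
=\frac2{\gamma_K}\;.
\end{equation}
If the upper limit of $-\ln{\cal N}/t_f$ exceeded $\gamma_K$, Eq.~(\ref{hyp}) would hold for some sequence with $\tau<2/\gamma_K$. This proves one half of Eq.~(\ref{main}).

The argument also fixes the shape of optimal protocols. For a sequence that attains $\gamma_K$, Eqs.~(\ref{endf}) and (\ref{end0}) hold for every $\tau>2/\gamma_K$. On the scale of $t_f$, the averaged stiffness must then equal $\omega_0^2$ before the time $t_f\,\omega_f/(\omega_0+\omega_f)$ and $\omega_f^2$ after it.

\section{Protocols approaching the bound}

For the other half we prescribe $\beta(k)$ and reconstruct the control. Let $f$ be real and square integrable on $[0,X]$, with norm $\|f\|$, and write
\begin{equation}
W(k)=\int_0^Xf(x)e^{2ikx}dx\;,\qquad D=\int_0^Xxf(x)\,dx\;.
\label{W}
\end{equation}
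Assume that $W(0)=1$ and $|W|\le1$ on the real axis. Let $\omega_a>\omega_b>0$ and $\Gamma=\frac12\ln(\omega_a/\omega_b)$. {\sl There is a continuous positive ramp $\omega(t)$ from $\omega_a$ to $\omega_b$, of duration $T$ and total phase $\int_0^T\omega\,dt=X$, such that}
\begin{gather}
\beta(k)=\sinh\Gamma\;e^{-ikX}W(k)\;,\label{syn1}\\
1\le|e^{ikX}\alpha(k)|\le\cosh\Gamma\qquad({\rm Im}\,k\ge0)\;,\label{syn2}\\
\left|\ln\frac{\omega(t')}{\omega(t)}\right|\le
3\|f\|\sinh\Gamma\left|\int_t^{t'}\omega\,dt\right|^{1/2},\label{syn3}\\
T\le\frac{X-D}{\omega_a}+\frac{D}{\omega_b}\;.\label{syn4}
\end{gather}

We obtain this ramp as a limit of staircases, using the layer-stripping recursion and the trace identity of transformer synthesis and nonlinear Fourier analysis \cite{Riblet,Sylvester,Tao}. Take $N$ plateaus, each of phase $\Delta=X/N$. At the $N+1$ jumps, $\omega$ is multiplied by $e^{-2\theta_j}$, with $j=0,\dots,N$. Put $z=e^{2ik\Delta}$. Continuity of $\xi$ and $\dot\xi$ gives $(\alpha,\beta)=e^{-ikX}(P_N,Q_N)$, where $(P_0,Q_0)=(\cosh\theta_0,\sinh\theta_0)$ and
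\begin{equation}
\begin{pmatrix}P_j\\Q_j\end{pmatrix}=
\begin{pmatrix}\cosh\theta_j&\sinh\theta_j\\\sinh\theta_j&\cosh\theta_j\end{pmatrix}
\begin{pmatrix}P_{j-1}\\zQ_{j-1}\end{pmatrix}.
\label{rec}
\end{equation}
We choose
\begin{equation}
Q_N(z)=\sinh\Gamma\sum_{l=0}^{N-1}z^l\int_{l\Delta}^{(l+1)\Delta}f\,dx\;.
\end{equation}
By the Fej\'er--Riesz theorem there is a real polynomial $P_N$ of degree at most $N$, without zeros in $|z|\le1$, such that $P_N(0)>0$ and $|P_N|^2=1+|Q_N|^2$ on $|z|=1$.

The recursion can now be run backward. The maximum principle gives $|Q_j/P_j|<1$ in the closed disk, so we may set $\tanh\theta_j=Q_j(0)/P_j(0)$. Then $Q_{j-1}$ is a polynomial of degree at most $j-1$, and $P_{j-1}$ has no zeros in the closed disk and is positive at the origin. The identity $P(z)P(1/z)-Q(z)Q(1/z)=1$ is preserved, and its coefficient of $z^j$ shows that $P_{j-1}$ also has degree at most $j-1$. This determines all the $\theta_j$. At $z=1$, Eq.~(\ref{rec}) gives $Q_N=\sinh\sum_j\theta_j$. Thus $\sum_j\theta_j=\Gamma$, and the staircase ends at $\omega_b$.

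At $z=0$ we have $P_N=\prod_j\cosh\theta_j$. The mean value property of $\ln|P_N|$, the inequality $\ln(1+|Q_N|^2)\le|Q_N|^2$ and Parseval's identity yield
\begin{equation}
\sum_j\ln\cosh\theta_j\le\tfrac12\Delta\|f\|^2\sinh^2\Gamma\;.
\end{equation}
For large $N$ all $|\theta_j|\le1$, so that $\theta_j^2\le4\ln\cosh\theta_j$. An interval of phase $x$ contains at most $x/\Delta+1$ jumps. The Cauchy--Schwarz inequality then gives Eq.~(\ref{syn3}), with $\Delta$ added to the phase.

It follows that the staircases and their durations are bounded above and below uniformly in $N$. The staircases are also equicontinuous up to an error that vanishes with $\Delta$. By the Arzel\`a--Ascoli argument a subsequence converges uniformly, together with its durations, to a continuous ramp. The coefficients $\alpha$ and $\beta$ converge as well, which gives Eqs.~(\ref{syn1}) and (\ref{syn3}). In the unit disk $|P_N|$ is at least one and is bounded uniformly in $N$. The limit $e^{ikX}\alpha$ inherits both properties in the upper half-plane. On the real axis its modulus is at most $\cosh\Gamma$, so Eq.~(\ref{syn2}) follows from the Phragm\'en--Lindel\"of principle.

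To find the duration, set $k=i\kappa$ with $\kappa>0$ small. Up to terms of order $\kappa^2$, Eqs.~(\ref{mode}), (\ref{syn1}) and (\ref{syn2}) give, respectively,
\begin{eqnarray}
\alpha-\beta&=&e^{-\Gamma}(1+\kappa\omega_aT)\;,\nonumber\\
\beta&=&\sinh\Gamma\,[1+\kappa(X-2D)]\;,\nonumber\\
\alpha&\le&\cosh\Gamma\,(1+\kappa X)\;.
\end{eqnarray}
Therefore $\omega_aT\le X+D(e^{2\Gamma}-1)$, which is Eq.~(\ref{syn4}).

In Eq.~(\ref{syn4}) only the delay $D$ is weighted by the slow frequency $\omega_b$. We should therefore choose a filter of small delay, even at the price of a large $X$. Fix $\epsilon>0$. Take a function $\chi$ as in Eq.~(\ref{h}), positive for $k\neq0$, with $\chi''(0)>0$, $\chi>1$ on $K$, and $D_\chi<\mu_K/\pi+\epsilon$. Expanding the exponential in convolution powers of $g$ on the half-line gives
\begin{equation}
e^{-h(k)}=\int_0^\infty e^{2ikx}d\nu(x)\;,\qquad
\nu=e^{-\chi_\infty}\sum_{l\ge0}\frac{g^{*l}}{l!}\;.
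\end{equation}
The real measure $\nu$ has total mass one and first moment $D_\chi$, and $\int(1+x^2)\,d|\nu|<\infty$.

Move the part of $\nu$ lying beyond a point $X_1$ to the origin. Call $W_1$ the transform of the resulting measure and $D_1$ its first moment. As $X_1\to\infty$, $W_1-e^{-h}$ and its first two derivatives tend to zero uniformly on the real axis. The difference $|W_1|^2-e^{-2\chi}$ is even and vanishes at $k=0$, so it is bounded by an arbitrarily small multiple of $\min(1,k^2)$. On the other hand, $1-e^{-2\chi}$ is at least a fixed positive multiple of $\min(1,k^2)$. For some $X_1$ depending only on $K$ and $\epsilon$, we thus have $W_1(0)=1$, $|W_1|\le1$ on the real axis, and
\begin{equation}
|W_1|\le e^{-1}\ \mbox{ on }K\;,\qquad D_1<\mu_K/\pi+\epsilon\;.
\end{equation}

We apply this filter repeatedly to a simple seed, the monotonic ramp with $1/\omega$ linear in time and total phase $L$. As functions of the phase $x$, the running coefficients of the seed obey
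\begin{equation}
\alpha'=-ik\alpha+\frac{\Gamma}{L}\beta\;,\qquad
\beta'=ik\beta+\frac{\Gamma}{L}\alpha\;.
\label{seedode}
\end{equation}
Its final coefficient is $\beta=\sinh\Gamma\,e^{-ikL}S_L(k)$, with
\begin{equation}
S_L(k)=e^{ikL}\frac{\Gamma}{\sinh\Gamma}\,
\frac{\sin\sqrt{k^2L^2-\Gamma^2}}{\sqrt{k^2L^2-\Gamma^2}}\;.
\end{equation}
By the Paley--Wiener theorem $S_L$ has the form (\ref{W}), with $X=L$, $D=L/2$ and $\|f\|^2\propto1/L$. Also $|S_L|\le S_L(0)=1$ on the real axis.

Given an integer $J$ and any positive numbers $k_1,\dots,k_p$, set
\begin{equation}
W(k)=W_1(k)^J\,S_{\epsilon J}(k)\prod_{l=1}^p\frac{1+e^{i\pi k/k_l}}2\;.
\label{design}
\end{equation}
This is again of the form (\ref{W}), with
\begin{equation}
X=J(X_1+\epsilon)+O(1)\;,\quad D=J(D_1+\tfrac\epsilon2)+O(1)\;.
\end{equation}
The corresponding ramp has $|\beta|\le e^{-J}\sinh\Gamma$ on $K$, and $\beta(k_l)=0$ for every $l$.

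These ramps do not develop large excursions as $J$ grows. Since $|W|\le|S_{\epsilon J}|$, Plancherel's theorem gives $\|f\|^2=O(1/J)$. By Eq.~(\ref{syn3}), the rescaled ramps $\omega(Jt)$ are uniformly bounded above and below, and are equicontinuous. Any limit of a subsequence has
\begin{equation}
r(k)=e^{2ikD_1}\sinh\Gamma\,\frac{S_\epsilon(k)}{A(k)}\;,
\end{equation}
where $1\le|A|\le\cosh\Gamma$ in the upper half-plane, by Eq.~(\ref{syn2}).

For the seed with $L=\epsilon$, the denominator that takes the place of $A$ is $e^{ik\epsilon}\alpha$. Its modulus lies between $1$ and $e^\Gamma$, as follows from Gronwall's inequality applied to $|\alpha|^2-|\beta|^2$ and $|\alpha|+|\beta|$ in Eq.~(\ref{seedode}). The two denominators have the same modulus on the real axis and the same value at $k=0$. Their quotient and its inverse are bounded, so they coincide. By the uniqueness in de Branges' theorem, the limit is the seed followed by a wait in the final trap, up to a shift in time. Consequently
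\begin{equation}
\max_t\omega\to\omega_a\;,\qquad\min_t\omega\to\omega_b\qquad(J\to\infty)\;.
\label{range}
\end{equation}

We can now assemble the protocol. Choose a frequency $\Lambda>\max(\omega_0,\omega_f)$. First compress the trap from $\omega_0$ to $\Lambda$, using the time reverse of the ramp with $(\omega_a,\omega_b)=(\Lambda,\omega_0)$. Then expand it, using the ramp with $(\omega_a,\omega_b)=(\Lambda,\omega_f)$. Raising the energy scale at intermediate times is a known way to gain adiabaticity \cite{MacKenzie}, although here the compression itself takes time.

Label the two stages by $+$ and $-$. Composing their Bogoliubov transformations gives, on $K$,
\begin{equation}
|\beta|\le|\alpha_+\beta_-|+|\beta_+\alpha_-|\le e^{-J}\sinh(\Gamma_++\Gamma_-)\;,
\end{equation}
and $\beta$ vanishes at each $k_l$. By Eq.~(\ref{syn4}) the total duration satisfies
\begin{equation}
\frac{t_f}{J}\le\left(\frac{\mu_K}{\pi}+2\epsilon\right)
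\left(\frac1{\omega_0}+\frac1{\omega_f}\right)
+\frac{C}{\Lambda}+O(1/J)\;,
\end{equation}
where $C=2(X_1-D_1)+\epsilon$ does not depend on $\Lambda$. Taking first $\epsilon$ small and then $\Lambda$ large brings the exponent arbitrarily close to $\gamma_K$. Intermediate durations are covered by waiting in the final trap. This completes the proof of Eq.~(\ref{main}) and of the statements that follow it.

For deep cooling the compression can be omitted. The single ramp from $\omega_0$ to $\omega_f$ has
\begin{equation}
\frac{t_f}{J}\le\frac{\mu_K/\pi+2\epsilon}{\omega_f}+\frac{C}{2\omega_0}+O(1/J)\;.
\end{equation}
It therefore reaches any given fraction of $\gamma_K$ below one when $\omega_f/\omega_0$ is small enough. By Eq.~(\ref{range}), its peak stiffness tends to the initial one as $J\to\infty$.

\section{Application to optical dipole traps}

Near its focus, a Gaussian beam of waist $w_0$, Rayleigh range $z_R$ and depth $V_0(t)$ has the frequencies \cite{Torrontegui,Choi}
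\begin{equation}
\omega_z^2=\frac{2V_0}{mz_R^2}\;,\qquad\omega_r^2=\frac{4V_0}{mw_0^2}\;.
\end{equation}
We take $u=\omega_z^2$. The axial mode then has $k=1$, and the radial modes have $k=k_r=\sqrt2\,z_R/w_0$. Placing zeros at both values in Eq.~(\ref{design}) makes the protocol exactly frictionless in all three directions. The depth stays positive, so one red-detuned beam suffices. The restriction to one direction found in Ref.~\cite{Choi} therefore belongs to the trajectory used there and is not imposed by the trap.

A limit independent of the available power appears once the calibration is uncertain. Suppose that the true depth differs from the nominal one by an unknown constant factor between $(1-\delta)^2$ and $(1+\delta)^2$. The same situation arises in an array of traps of unequal depths fed by one laser. Then $K$ is the union of $[1-\delta,1+\delta]$ and $k_r[1-\delta,1+\delta]$. When these are disjoint, Eq.~(\ref{tmin}) becomes
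\begin{equation}
t_{\min}\sim\frac{\delta\,\ln(1/\bar n)}{\pi(1-\delta^2)}
\left(\frac1{\omega_0}+\frac1{\omega_f}\right)
\left(1+\frac{w_0}{\sqrt2\,z_R}\right),
\end{equation}
where $\omega_0$ and $\omega_f$ are the nominal axial frequencies. The last factor is the asymptotic cost of cooling the radial modes along with the axial one. It adds $35\%$ to the duration for the tight focus $z_R=2w_0$ of Ref.~\cite{Choi}, and $3\%$ for $z_R=24w_0$. Cooling every mode at or above the axial frequency corresponds to $K=[1,\infty)$, for which $\gamma_K=2\pi\bar\omega$ with $\bar\omega=\omega_0\omega_f/(\omega_0+\omega_f)$.

It is instructive to compare with the Chebyshev staircase \cite{Collin,Riblet} for the single band $K=[1-\delta,1+\delta]$. It has $N$ plateaus of phase $\pi/2$, and
\begin{equation}
\beta=\sinh\Gamma\,
\frac{T_N\big(\cos(\pi k/2)/\sin(\pi\delta/2)\big)}{T_N\big(1/\sin(\pi\delta/2)\big)}\;,
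\end{equation}
where $T_N$ is the Chebyshev polynomial. The largest value of $|\beta|$ on $K$ is of order $\tan^N(\pi\delta/4)$. Since $\beta$ is even, $D=X/2=N\pi/4$.

By the Poisson formula for $\ln|P_N|$, the slack in Eq.~(\ref{syn4}) is proportional to $\int\ln(\cosh\Gamma/|\alpha|)\,k^{-2}dk$. The logarithm is bounded and is $O(Nk^2)$, so the slack is $O(\sqrt N)$. The duration is thus $N\pi/4\bar\omega$ to leading order, and the two exponents are
\begin{equation}
\gamma_{\rm Cheb}=\frac{8\bar\omega}{\pi}\ln\cot\frac{\pi\delta}4\;,\qquad
\gamma_K=\pi\bar\omega\,\frac{1-\delta^2}{\delta}\;.
\end{equation}
The ratio $\gamma_K/\gamma_{\rm Cheb}$ tends to $\pi/2$ as $\delta\to1$. It is about $2.1$ at $\delta=0.5$ and $7.6$ at $\delta=0.05$, and it diverges as $\delta\to0$. The gain comes from abandoning the symmetric filter, whose delay is tied to half its length.

\section{Conclusions}

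We have found the optimal exponential rate of frictionless cooling, or compression, for a band of harmonic modes driven by one control. Accuracy over a band forces the averaged stiffness to keep its initial value for a definite time and its final value for another, and these two intervals cannot overlap. Antitrapping and impulsive kicks do not shorten them, and confining protocols need asymptotically no more time than their sum.

The result concerns the leading order in $\ln(1/\bar n)$. We have not estimated the corrections, which may be large at moderate accuracy or for very narrow bands. In our construction, approaching $\gamma_K$ at a fixed frequency ratio requires an increasing peak intensity. Under a prescribed power limit the lower bound on the duration remains valid, but the exact exponent is an open problem. Finally, the analysis is harmonic. The anharmonic terms of a Gaussian beam couple the modes, and their effect on the attainable rate remains to be determined.

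\begin{thebibliography}{99}

\bibitem{Salamon} P. Salamon, K. H. Hoffmann, Y. Rezek, and R. Kosloff, Phys. Chem. Chem. Phys. {\bf 11}, 1027 (2009).

\bibitem{Chen} X. Chen, A. Ruschhaupt, S. Schmidt, A. del Campo, D. Gu\'ery-Odelin, and J. G. Muga, Phys. Rev. Lett. {\bf 104}, 063002 (2010).

\bibitem{RMP} D. Gu\'ery-Odelin, A. Ruschhaupt, A. Kiely, E. Torrontegui, S. Mart\'inez-Garaot, and J. G. Muga, Rev. Mod. Phys. {\bf 91}, 045001 (2019).

\bibitem{Stefanatos} D. Stefanatos, J. Ruths, and J.-S. Li, Phys. Rev. A {\bf 82}, 063422 (2010).

\bibitem{ChenMuga} X. Chen and J. G. Muga, Phys. Rev. A {\bf 82}, 053403 (2010).

\bibitem{Choi} S. Choi, R. Onofrio, and B. Sundaram, {\it Ehrenfest dynamics and frictionless cooling methods}, Phys. Rev. A {\bf 88}, 053401 (2013).

\bibitem{Torrontegui} E. Torrontegui, X. Chen, M. Modugno, A. Ruschhaupt, D. Gu\'ery-Odelin, and J. G. Muga, Phys. Rev. A {\bf 85}, 033605 (2012).

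\bibitem{Palmero} M. Palmero, S. Mart\'inez-Garaot, J. Alonso, J. P. Home, and J. G. Muga, Phys. Rev. A {\bf 91}, 053411 (2015).

\bibitem{Sagi} Y. Sagi, O. Firstenberg, N. Davidson, and G. Raz, arXiv:2608.04812.

\bibitem{Choi2} S. Choi, R. Onofrio, and B. Sundaram, Phys. Rev. A {\bf 86}, 043436 (2012).

\bibitem{Kiely} A. Kiely, J. P. L. McGuinness, J. G. Muga, and A. Ruschhaupt, J. Phys. B {\bf 48}, 075503 (2015).

\bibitem{Transport} D. Gu\'ery-Odelin and J. G. Muga, Phys. Rev. A {\bf 90}, 063425 (2014).

\bibitem{Martinis} J. M. Martinis and M. R. Geller, Phys. Rev. A {\bf 90}, 022307 (2014).

\bibitem{Lombardo} F. C. Lombardo and F. D. Mazzitelli, arXiv:2601.11256.

\bibitem{Collin} R. E. Collin, Proc. IRE {\bf 43}, 179 (1955).

\bibitem{Riblet} H. J. Riblet, IRE Trans. Microwave Theory Tech. {\bf 5}, 36 (1957).

\bibitem{Klopfenstein} R. W. Klopfenstein, Proc. IRE {\bf 44}, 31 (1956).

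\bibitem{Castaldi} G. Castaldi, V. Pacheco-Pe\~na, M. Moccia, N. Engheta, and V. Galdi, Nanophotonics {\bf 10}, 3687 (2021).

\bibitem{Galiffi} E. Galiffi, S. Yin, and A. Al\`u, arXiv:2205.07995.

\bibitem{Bode} H. W. Bode, {\it Network Analysis and Feedback Amplifier Design} (Van Nostrand, New York, 1945).

\bibitem{Fano} R. M. Fano, J. Franklin Inst. {\bf 249}, 57 (1950).

\bibitem{Rozanov} K. N. Rozanov, IEEE Trans. Antennas Propag. {\bf 48}, 1230 (2000).

\bibitem{Husimi} K. Husimi, Prog. Theor. Phys. {\bf 9}, 381 (1953).

\bibitem{Eckhardt} J. Eckhardt and A. Kostenko, Invent. Math. {\bf 204}, 939 (2016).

\bibitem{deBranges} L. de Branges, {\it Hilbert Spaces of Entire Functions} (Prentice-Hall, Englewood Cliffs, 1968). Our use of this theorem in Section IV is related to the local uniqueness theorems of B. Simon, Ann. Math. {\bf 150}, 1029 (1999), and of M. Langer and H. Woracek, Inverse Problems {\bf 27}, 055002 (2011).

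\bibitem{Remling} C. Remling, {\it Spectral Theory of Canonical Systems} (De Gruyter, Berlin, 2018), Theorems 5.1 and 5.7 and Corollary 5.8.

\bibitem{Eichinger} B. Eichinger, M. Luki\'c, and B. Simanek, arXiv:2108.01629, Theorems 2.1 and 3.1.

\bibitem{Sylvester} J. Sylvester, D. Winebrenner, and F. Gylys-Colwell, SIAM J. Appl. Math. {\bf 56}, 736 (1996).

\bibitem{Tao} T. Tao and C. Thiele, {\it Nonlinear Fourier Analysis}, arXiv:1201.5129.

\bibitem{MacKenzie} R. MacKenzie, M. Pineault, and L. Renaud-Desjardins, arXiv:1109.2565.

\end{thebibliography}

\end{document}
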